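# Zeroth-Order Dynamics with Radial Projections: Exact Safety and Exponential Convergence for Nonsmooth Convex Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a continuous-time extremum seeking controller that solves a constrained convex program from measured values of its cost and constraints. Chen, Poveda, and Li obtained semi-global practical convergence and practical safety for this problem, assuming smooth data and an asymptotically stable saddle flow. We remove both assumptions and make both conclusions exact. For every locally Lipschitz convex program with a Slater point and a nonempty bounded solution set, the cost of the applied input, dither included, converges exponentially to the optimal value. The applied input always satisfies the known constraints. It satisfies the unknown constraints after a finite time, and at all times if the controller is initialized safely. The parameters, the periodic dither, and the convergence exponent depend only on the dimension. We also prove robustness to bounded measurement errors and show how to recover Lagrange multipliers.

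## I. INTRODUCTION

This paper concerns feedback controllers that must bring a plant to the solution of a convex program while observing only the current values of the cost and the constraints. Such a controller has to perturb its input in order to learn where to go. It also has to respect limits whose location is unknown, and the optimum usually lies on those limits. The usual compromise is to accept a small residual error and a small constraint violation, with a tuning that depends on the unknown plant. We show that, for static convex problems, this compromise can be avoided.

### A. Literature Review

Our starting point is the projected primal-dual extremum seeking (ES) scheme of Chen, Poveda, and Li. Their main result [1, Theorem 4], which contains [1, Theorem 1], assumes convex $C^2$ data and a compact saddle set that is uniformly attractive for the projected saddle flow. Given a compact set of initial states and an accuracy $\nu$, three nested small parameters can then be chosen so that the state approaches the $\nu$-neighborhood of the saddle set. The applied input stays within one dither amplitude of the known feasible set, or inside it if that set is shrunk beforehand. The unknown constraints are met approximately and in the limit.

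Later work has strengthened individual aspects of this result.

- *Safety.* Safe ES [2], [3] maintains unknown constraints up to a small violation and converges in the semi-global practical sense, also for some nonconvex problems. For quadratic costs, a logarithmic barrier gives strict safety and practical convergence, with a tuning that depends on the initial set [4].
- *Regularity and initialization.* Williams [5] treats locally Lipschitz costs and obtains practical stability relative to a smoothed objective. Global practical stability for smooth unconstrained problems is proved in [6].
- *Exactness.* Unbiased ES [7], [8] converges exactly for smooth unconstrained costs with a unique minimizer. At constant dither frequency, its exponential rate requires quadratic growth and a gain that depends on the growth constant. For flatter costs, [8] obtains polynomial rates or uses unbounded frequencies.

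In discrete time, convex functions can be minimized from their values at a linear rate that depends only on the dimension [9], [10]. Those guarantees concern a selected output point rather than every query. Methods whose queries are all feasible, such as [11], [12], use known regularity constants.

Our design borrows several ideas. Lowering a level while following a center of the sublevel set is Huard's method of centers [13]; see also the method of inscribed ellipsoids [14]. Radial projection is used in optimization by Renegar [15], and boundary tracing is used in ES in [16]. Holding a measured signal inside a boundary by high gain is the principle of funnel control [17]. Our matrix update has the multiplicative form used in natural evolution strategies [18]. Our potential is built on the mean-norm functional, whose isotropic stationarity conditions were studied by Giannopoulos and Milman [19]. Demodulation on a sphere through the divergence theorem appears in [20], and in the ES work of Suttner reviewed in [5].

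### B. Contributions and Organization

We introduce the *radially projected zeroth-order* (RP-ZO) dynamics and establish the following properties.

(a) *Exponential Convergence at a Universal Rate:* The cost of the applied input converges to the optimal value with an exponent that depends only on the dimension. No smoothness, strict convexity, growth condition, or uniqueness of the solution is needed. One tuning and one periodic dither serve all problems and all starting points.

(b) *Exact Safety:* The applied input never leaves the known feasible set. The unknown constraints hold strictly after a finite time, and at all times after a safe initialization.

(c) *Robustness and Multipliers:* With a dead zone, safety remains exact under small measurement errors, and the residual cost is linear in their size. A variant gives the primal-dual conclusion of [1, Theorem 4] without hypotheses (a)–(c) of that theorem.

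To our knowledge, no earlier ES scheme has property (a), even without constraints. Our constants are explicit but very conservative; see Remark 2.

Section II collects facts about gauges, and Section III states the problem. Section IV gives the dynamics and the results, which are proved in Section V. Section VI concludes.

## II. NOTATION AND PRELIMINARIES

### A. Notation

The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices. Pairs consisting of a vector and a matrix carry the product inner product. We write $\sigma(A)$ for the smallest singular value of $A$, and $[\cdot]_+$ for the componentwise positive part. The Euclidean projection onto a closed convex set $\mathcal X$ is $\mathcal P_{\mathcal X}$, and the distance to it is $\|\cdot\|_{\mathcal X}$.

The closed unit ball is $\mathbb B$, and its volume in $\mathbb R^N$ is $\omega_N$. The unit sphere of $\mathbb R^N$ is $\mathbb S$, and $\mathbb E$ denotes the uniform average over $\theta\in\mathbb S$. For a problem with $n\ge1$ variables we fix

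$$N:=n+2,\qquad L:=7N,\qquad \varepsilon:=L^{-13}.$$

### B. Preliminaries on Gauges

Let $K\subset\mathbb R^N$ be compact and convex, let $c\in\operatorname{int}K$, and let $A$ be invertible. The *gauge* of $K$ in the frame $(c,A)$ is

$$\gamma(v):=\inf\{p>0:\ c+Av/p\in K\}.$$

It is convex, positively homogeneous, and positive away from the origin. The point $c+Av/p$ lies in $\operatorname{int}K$ exactly when $p>\gamma(v)$. We measure how well the frame fits $K$ by

$$M:=\mathbb E\,\gamma(\theta),\qquad W:=M+\frac1N\log\frac{\operatorname{vol}K}{\operatorname{vol}(A\mathbb B)}. \tag{1}$$

For $p\ge0$ and $\theta\in\mathbb S$, define the demodulation pair $G(p,\theta):=(b(p,\theta),S(p,\theta))$ by

$$b:=\frac{N+1}{2}\,p^2\theta,\qquad S:=p\big((N+1)\theta\theta^\top-I\big)-\frac1N I. \tag{2}$$

Let $\bar G:=\mathbb E\,G(\gamma(\theta),\theta)$. The next two lemmas are proved in the Appendix. The first implies that $\bar G$ is the gradient of $W$ with respect to relative changes of the frame.

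**Lemma 1.**

(a) The gauge $\gamma$ is $2NM$-Lipschitz, and $W\ge1$.

(b) With $H:=\mathbb E[\nabla\gamma(\theta)\theta^\top]$, we have $\bar G=(\mathbb E[\gamma\nabla\gamma],\,H-I/N)$ and $\operatorname{tr}H=M$.

(c) If $\gamma'$ is the gauge of $K$ in another frame $(c+Ab',\,A(I+S'))$, then $\gamma'(v)=\gamma\big(v+S'v+\gamma'(v)b'\big)$. □

The second shows that an approximately stationary frame is well centered. Its threshold does not depend on $K$, which is why one tuning suffices for all problems.

**Lemma 2.** If $M\le3$ and $\|\bar G\|\le L^{-3}$, then $K\subset c+L^3A\mathbb B$, and

$$c-\frac{w-c}{L^4-1}\in K\qquad\text{for all }w\in K. \qquad\square$$

## III. PROBLEM FORMULATION

Consider the problem

$$\min_{x\in\mathcal X}f(x)\quad\text{subject to}\quad g_j(x)\le0,\quad j=1,\dots,m, \tag{3}$$

with optimal value $f^*$ and solution set $\mathcal X^*$. Put $g:=\max_jg_j$, with $g\equiv-1$ if $m=0$.

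*Information Availability:* As in [1], the set $\mathcal X\subset\mathbb R^n$ is known and the functions are not. At time $t$ the controller applies one input $\hat x(t)$ and reads $f(\hat x(t))$ and $g_j(\hat x(t))$.

**Assumption 1.** The set $\mathcal X$ is closed and convex, with nonempty interior. The functions $f,g_1,\dots,g_m$ are convex and locally Lipschitz on $\mathcal X$. □

**Assumption 2.** The set $\mathcal X^*$ is nonempty and bounded, and $g(x_s)<0$ for some $x_s\in\mathcal X$. □

The interior condition loses no generality, since one can work in the affine hull of $\mathcal X$. Thus every problem admitted in [1, Theorem 4] is covered. By continuity we may take $x_s\in\operatorname{int}\mathcal X$.

If one nonempty sublevel set of a closed convex function is bounded, then all are [21, Corollary 8.7.1]. Applying this to $\max\{f-f^*,g\}$ on $\mathcal X$ shows that every set $\{x\in\mathcal X: f(x)\le r,\ g(x)\le r'\}$ is compact.

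## IV. MODEL-FREE FEEDBACK OPTIMIZATION WITH RADIAL PROJECTIONS

### A. The RP-ZO Dynamics

Write points of $\mathbb R^N$ as $w=[w_x;w_f;w_g]$, with $w_x\in\mathbb R^n$. For levels $\ell=(\ell_f,\ell_g)$, define the compact convex set

$$K(\ell):=\{w:\ w_x\in\mathcal X,\ \ f(w_x)\le w_f\le\ell_f,\ \ g(w_x)\le w_g\le\ell_g\}.$$

The controller has four states: a center $c\in\mathbb R^N$, an invertible matrix $A\in\mathbb R^{N\times N}$, a scalar $p>0$, and the levels $\ell$. Given a dither $\mu(t)\in\mathbb S$, it applies the input

$$\hat x:=\mathcal P_{\mathcal X}(w_x),\qquad w:=c+A\mu/p. \tag{4}$$

The set $K(\ell)$ is unknown, but the measurements determine the *slack*

$$s(w):=\min\big\{\operatorname{dist}(w_x,\mathbb R^n\setminus\mathcal X),\ w_f-f(\hat x),\ \ell_f-w_f,\ w_g-g(\hat x),\ \ell_g-w_g\big\}.$$

The slack is concave on $K(\ell)$ and vanishes on its boundary. Moreover, $s(w)\ge r$ whenever $w+r\mathbb B\subset K(\ell)$.

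**Assumption 3.** The dither $\mu:\mathbb R\to\mathbb S$ is $1$-Lipschitz and has period $T\ge1/\varepsilon$. Every $1$-Lipschitz function $\phi:\mathbb S\to\mathbb R$ satisfies

$$\Big|\frac1T\int_0^T\phi(\mu(t))\,dt-\mathbb E\,\phi\Big|\le\varepsilon. \qquad\square$$

This is a design choice that involves only $n$. The Appendix gives a construction.

**Lemma 3.** There is a dither satisfying Assumption 3 with $T\le4\pi\,5^N\varepsilon^{-N-1}$. □

Set

$$k:=\frac{\varepsilon}{L^5T},\qquad \tau:=\frac{\varepsilon\,\sigma(A)}{3L^2},\qquad d_f:=\ell_f-c_f,\qquad d_g:=\ell_g-c_g.$$

The RP-ZO dynamics are

$$\dot p=\frac{2L}{\varepsilon}\Big(2L\,\mathcal P_{[0,1]}\big(2-s(w)/\tau\big)-p\Big), \tag{5a}$$

$$\dot c=-kA\,b(p,\mu),\qquad \dot A=-kA\,S(p,\mu), \tag{5b}$$

$$(\dot\ell_f,\dot\ell_g)=\begin{cases}k\varepsilon\,(d_f,\ -\varepsilon d_g),&\ell_g>0,\\ k\varepsilon\,(-[d_f-\zeta]_+,\ 0),&\ell_g=0.\end{cases} \tag{5c}$$

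Here $\zeta\ge0$ is a dead zone, needed only when the measurements are inexact. In each mode of (5c), the vector field is locally Lipschitz on $\{p>0,\ \det A\ne0\}$. The mode changes at most once, so maximal solutions exist and are unique.

We call an initial state *admissible* if $p=1$, $\ell_g\ge0$, and $c+A\mathbb B\subset\operatorname{int}K(\ell)$. We call it *safe* if, in addition, $\ell_g=0$.

An admissible state can be placed at any $x_0\in\operatorname{int}\mathcal X$ using $2n$ measurements. Choose $a>0$ so that the points $x_0\pm2a\sqrt n\,\mathbf e_i$ lie in $\mathcal X$, where the $\mathbf e_i$ are the coordinate vectors. Let $\bar f$ and $\bar g$ be the largest values of $f$ and $g$ at these points, and set

$$c=[x_0;\ \bar f+2a;\ \bar g+2a],\qquad A=aI,\qquad \ell=(\bar f+4a,\ [\bar g+4a]_+).$$

The convex hull of the points contains $x_0+2a\mathbb B$, so $c+2a\mathbb B\subset K(\ell)$. If $g(x_0)<0$ and $a$ is small, the state is safe and the $2n$ points are feasible.

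**Remark 1.** The fast loop (5a) holds $p$ just above the gauge of $K(\ell)$ in the direction $\mu$. Thus $w$ follows, from the inside, the radial projection of $c+A\mu$ onto the unknown boundary. The loop (5b) demodulates $p$ instead of the cost, and on average it is a gradient flow of $W$. The slow loop (5c) first trades cost for feasibility and then lowers the cost. Along solutions, the Lipschitz constant of the gauge stays below $L$, however steep or flat $f$ and $g$ are. The averaging error is therefore uniform over all problems. □

### B. Convergence and Safety of the RP-ZO Dynamics

Our main result is the following theorem, proved in Section V-A.

**Theorem 1.** Suppose that Assumptions 1–3 hold, let $\zeta=0$, and put

$$\alpha:=\frac1{2L^{35}T}.$$

For every admissible initial state, the solution of (4)–(5) is bounded and defined for all $t\ge0$. There are $t_1\ge0$ and $C>0$ such that:

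*(Exact Safety)*
$$\hat x(t)\in\mathcal X\quad\forall t\ge0,\qquad\qquad g(\hat x(t))<0\quad\forall t\ge t_1. \tag{6}$$

*(Exponential Convergence)*
$$0\le f(\hat x(t))-f^*\le Ce^{-\alpha t}\quad\forall t\ge t_1,\qquad\qquad \lim_{t\to\infty}\|\hat x(t)\|_{\mathcal X^*}=0. \tag{7}$$

If the initial state is safe, one can take $t_1=0$ and

$$C=2\left(\frac{\operatorname{vol}K(\ell(0))}{\operatorname{vol}(A(0)\mathbb B)}\right)^{1/N}\big(\ell_f(0)-f^*\big). \qquad\square$$

If $f$ is strongly convex, (7) gives $\|\hat x(t)-x^*\|=O(e^{-\alpha t/2})$, with an exponent independent of the curvature. Running the controller and the dither faster by a constant factor multiplies $\alpha$ by that factor. Hence any exponent can be assigned without information about $f$ or $g$.

**Example 1.** Let $\mathcal X=[-1,1]$, with $f(x)=x$ and $g(x)=-x$ on $\mathcal X$. Near the saddle point $(0,1)$, the target system of [1] is

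$$\dot x=k_1\alpha_1(\lambda-1),\qquad\dot\lambda=-k_2\alpha_2x.$$

Its orbits are ellipses for all positive gains, so the attractivity hypothesis of [1, Theorem 4] fails for this linear program. Theorem 1 applies, and gives $0<\hat x(t)\le Ce^{-\alpha t}$ for all $t\ge0$ from any safe state. □

**Remark 2** (*Scope*). Theorem 1 concerns a new controller, rather than the dynamics of [1]. The starting point $x_0$ is arbitrary, but the internal states must be admissible. The dither sweeps a sublevel set, so it need not be small during the transient. Lemma 3 gives only $\alpha=N^{-O(N)}$, and the stated parameters are not proposed as a practical tuning. Finally, when $\zeta=0$, the gain $1/\tau$ inside the saturation grows without bound. The next result keeps it bounded. □

### C. Robustness to Measurement Errors

Suppose now that each reading of $f$ and $g_j$ in (5a) carries an additive error. The errors are measurable in time and bounded in absolute value by $\bar e$.

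**Theorem 2.** Suppose that Assumptions 1–3 hold, and fix an admissible initial state. There is $\kappa>0$ with the following property. If $\zeta\in(0,1]$ and $\bar e\le\kappa\zeta$, then the solution is bounded and defined for all $t\ge0$, and $1/\tau$ is bounded. Moreover, there are $t_1$ and $C$ such that (6) holds and

$$0\le f(\hat x(t))-f^*\le Ce^{-\alpha t}+L^4\zeta\qquad\forall t\ge t_1.$$

For a safe initial state, $t_1=0$ and $C$ is as in Theorem 1. □

### D. Recovery of the Multipliers

Let $\mathbf g:=[g_1;\dots;g_m]$ and $\mathcal L(x,\lambda):=f(x)+\lambda^\top\mathbf g(x)$. Let $\mathcal Y^*$ be the set of saddle points of $\mathcal L$ on $\mathcal Y:=\mathcal X\times\mathbb R^m_+$. To estimate the multipliers, we use the classical Tikhonov regularization. For $\beta>0$, run (4)–(5) with $\zeta=0$ and no inequality constraints on the cost $f_\beta$, and read out $\lambda$, where

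$$f_\beta(x):=f(x)+\frac\beta2\|x\|^2+\frac1{2\beta}\big\|[\mathbf g(x)]_+\big\|^2,\qquad \lambda(t):=\frac1\beta[\mathbf g(\hat x(t))]_+.$$

Both are computed from the available measurements.

**Theorem 3.** Suppose that Assumptions 1 and 3 hold and that $\mathcal Y^*\neq\emptyset$. For every $\nu>0$ there is $\hat\beta>0$ with the following property. For all $\beta\in(0,\hat\beta)$ and every admissible initial state, $y(t):=[\hat x(t);\lambda(t)]$ stays in $\mathcal Y$ and satisfies

$$\|y(t)-y_\beta\|=O(e^{-\alpha t/2})$$

for a point $y_\beta$ with $\|y_\beta\|_{\mathcal Y^*}\le\nu$. □

In this variant the inequality constraints are met only approximately, as in [1]. The saddle set need not be compact or attractive, and $\hat\beta$ does not depend on the initial state.

## V. ANALYSIS AND PROOFS

We carry $\zeta$ and $\bar e$ through the first proof, so that its estimates also serve for Theorem 2.

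### A. Proof of Theorem 1

Let $\gamma_t$, $M(t)$, $W(t)$, and $\bar G_t$ be the objects of Section II-B for the set $K(\ell(t))$ and the frame $(c(t),A(t))$. Write

$$G(t):=G(p(t),\mu(t)),\qquad\delta(t):=p(t)-\gamma_t(\mu(t)),\qquad Z:=(0,I/N),\qquad W_0:=W(0).$$

Let $[0,t^*)$ be the largest interval on which the solution exists and

$$c\in\operatorname{int}K(\ell),\qquad M<3,\qquad0<\delta<2,\qquad\bar e<\tau/2. \tag{8}$$

Admissibility gives $M(0)<1$ and $0<\delta(0)<1$. The last condition is automatic when $\bar e=0$. We work on $[0,t^*)$, and show in Step 4 that $t^*=\infty$.

**Step 1) The gauge varies slowly.** By Lemma 1(a), $\gamma_t$ is $6N$-Lipschitz. Hence

$$p\le L,\qquad c+L^{-1}A\mathbb B\subset K(\ell). \tag{9}$$

Since $N+1\le L/5$, formula (2) gives the following bounds on $[0,L]\times\mathbb S$:

- The norms $\|b\|$, $\|S\|$, and $\|S+I/N\|$ are at most $L^3/10$. Hence $\|G\|$ and $\|G+Z\|$ are at most $L^3/5$.
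- The map $G$ is $(L^2/4)$-Lipschitz in $p$ and $(L^3/2)$-Lipschitz in $\theta$.

Next consider a change of levels. If $|\ell'_i-\ell_i|\le\eta d_i$ for $i\in\{f,g\}$, with $\eta<1$, convexity gives

$$(1-\eta)\big(K(\ell)-c\big)\subset K(\ell')-c\subset(1+\eta)\big(K(\ell)-c\big). \tag{10}$$

By (5c), $|\dot\ell_i|\le k\varepsilon d_i$. Over a time increment $h$, apply Lemma 1(c) to the change of frame and then (10) to the change of levels. For every $t$ and every $\theta\in\mathbb S$, this yields

$$\limsup_{h\to0}\frac{|\gamma_{t+h}(\theta)-\gamma_t(\theta)|}{|h|}\le kL\big(\|S\|+L\|b\|+\varepsilon\big)\le kL^5=\frac\varepsilon T. \tag{11}$$

So $t\mapsto\gamma_t(\theta)$ is Lipschitz and varies by at most $\varepsilon$ over a period.

At each $\theta$ where $\gamma_t$ is differentiable, the same two facts give, for $h\downarrow0$,

$$\gamma_{t+h}(\theta)-\gamma_t(\theta)\le-hk\,\nabla\gamma_t(\theta)^\top\big(S\theta+\gamma_t(\theta)b\big)+hk\varepsilon\gamma_t(\theta)+o(h),$$

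where $(b,S)=G(t)$. The difference quotients are uniformly bounded by (11), so we may average over $\theta$ and pass to the limit. Lemma 1(b) then gives, almost everywhere,

$$\dot M\le-k\langle\bar G_t+Z,G(t)\rangle+3k\varepsilon. \tag{12}$$

By (10), $\frac1N\log\operatorname{vol}K(\ell(t))$ is $k\varepsilon$-Lipschitz. Also $\frac1N\frac d{dt}\log|\det A|=-k\langle Z,G(t)\rangle$. Therefore

$$\dot W\le-k\langle\bar G_t,G(t)\rangle+4k\varepsilon. \tag{13}$$

**Step 2) The fast loop tracks the gauge.** By (11) and Assumption 3, $t\mapsto\gamma_t(\mu(t))$ is $L$-Lipschitz. The measured slack differs from $s(w)$ by less than $\tau/2$.

The point $w$ is a convex combination of $c$, with weight $\delta/p$, and the boundary point $c+A\mu/\gamma_t(\mu)$. If $\delta\ge\varepsilon$, concavity of the slack and (9) give

$$s(w)\ge\frac\delta p\,s(c)\ge\frac{\varepsilon\,\sigma(A)}{L^2}=3\tau.$$

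The projection in (5a) is then $0$. Since $p\ge\delta\ge\varepsilon$, we get $\dot p\le-2L$ and $\dot\delta\le-L$. Consequently

$$\delta(t)\le\max\{\varepsilon,\ 1-Lt\}. \tag{14}$$

If instead $s(w)\le\tau/2$, the projection equals $1$, and $\dot p\ge2L^2/\varepsilon>L$. Thus, almost everywhere,

$$s(w)\le\tau/2\quad\Longrightarrow\quad\dot\delta>0. \tag{15}$$

**Step 3) The frame is centered most of the time.** Let $I_j:=[jT,(j+1)T]\subset[0,t^*)$, and fix $r\in I_j$. By (11), for $t\in I_j$,

$$|p(t)-\gamma_r(\mu(t))|\le\delta(t)+\varepsilon,\qquad\|\bar G_t-\bar G_r\|\le L^2\varepsilon.$$

By (14) and $T\ge1/\varepsilon$, the mean of $\delta$ over $I_j$ is at most $2\varepsilon$. The map $\theta\mapsto G(\gamma_r(\theta),\theta)$ is $L^3$-Lipschitz. Assumption 3 extends to vector-valued maps by testing against unit vectors. Hence

$$\Big\|\frac1T\int_{I_j}G(t)\,dt-\bar G_r\Big\|\le\frac34L^2\varepsilon+L^3\varepsilon\le2L^3\varepsilon.$$

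For $Y\in\{0,Z\}$, it follows that

$$\frac1T\int_{I_j}\langle\bar G_t+Y,G(t)\rangle\,dt\ge\langle\bar G_r+Y,\bar G_r\rangle-\frac35L^6\varepsilon.$$

Lemma 1(b) and $\|H\|^2\ge(\operatorname{tr}H)^2/N$ give $\langle\bar G+Z,\bar G\rangle\ge(M^2-M)/N$. Now integrate (12) and (13) over $I_j$, using $kT=L^{-18}$ and $L^6\varepsilon=L^{-7}$. With $M_j:=M(jT)$ and $W_j:=W(jT)$, we obtain

$$M_{j+1}-M_j\le-L^{-18}\Big(\frac{M_j^2-M_j}N-L^{-7}\Big), \tag{16}$$

$$W_{j+1}-W_j\le-L^{-18}\Big(\max_{r\in I_j}\|\bar G_r\|^2-L^{-7}\Big). \tag{17}$$

The right side of (16) is negative when $M_j\ge3/2$, and $M$ varies by at most $\varepsilon$ per period. Therefore

$$M(t)\le\tfrac32+2\varepsilon<2\qquad\text{on }[0,t^*). \tag{18}$$

Call $I_j$, and each time in it, *good* if $\max_{r\in I_j}\|\bar G_r\|\le L^{-3}$. Suppose that $B$ of the first $J$ periods are not good. Summing (17) and using $W\ge1$ gives $B\le J/L+L^{24}W_0$. The measure $\Gamma(t)$ of the good times in $[0,t]$ therefore satisfies

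$$\Gamma(t)\ge t/2-2L^{24}W_0T. \tag{19}$$

At a good time, Lemma 2 gives $c_i+(c_i-w'_i)/(L^4-1)\le\ell_i$ for every $w'\in K(\ell)$. Equivalently,

$$d_i\ge L^{-4}(\ell_i-w'_i),\qquad w'\in K(\ell),\quad i\in\{f,g\}. \tag{20}$$

**Step 4) The solution is complete.** Suppose that $t^*<\infty$. On $[0,t^*)$, the quantities $A^{-1}\dot A$, $A^{-1}\dot c$, and $\dot p$ are bounded, and (5c) has linear growth. So all states have limits at $t^*$, and the limit of $A$ is invertible.

The inclusion in (9) passes to the limit. Hence $c(t^*)\in\operatorname{int}K(\ell(t^*))$ and $p(t^*)\ge\gamma_{t^*}(\mu(t^*))>0$, so the solution continues past $t^*$.

By (14) and (18), $\delta(t^*)\le1$ and $M(t^*)\le2$. If $\delta(t^*)=0$, then $w(t^*)$ is a boundary point and has zero slack. By (15), the positive function $\delta$ would then be increasing just before $t^*$, which is impossible.

Thus only the last condition in (8) can fail at $t^*$. In particular, $t^*=\infty$ when $\bar e=0$.

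Since $\delta>0$, we have $w\in\operatorname{int}K(\ell)$. Hence, on $[0,t^*)$,

$$\hat x=w_x\in\mathcal X,\qquad f(\hat x)<\ell_f,\qquad g(\hat x)<\ell_g. \tag{21}$$

**Step 5) The levels converge.** Define

$$F(r):=\min\{f(x):x\in\mathcal X,\ g(x)\le r\},\qquad D:=\ell_f-F(\ell_g).$$

The function $F$ is convex and nonincreasing. It is finite on $[g(x_s),\infty)$, and therefore Lipschitz on $[0,\ell_g(0)]$. Since $c\in\operatorname{int}K(\ell)$, we have $0<d_f\le D$.

Let $x^\ell$ attain $F(\ell_g)$. Then $w^\ell:=[x^\ell;F(\ell_g);\ell_g]$ belongs to $K(\ell)$, and (20) gives

$$d_f\ge L^{-4}D\qquad\text{at good times}. \tag{22}$$

Note also that $k\varepsilon L^{-4}=2\alpha$.

*The mode $\ell_g>0$.* We have $F(c_g)\le f(c_x)<\ell_f$. By convexity, $F(\ell_g-hd_g)\le F(\ell_g)+hD$ for $h\in[0,1]$. Hence $\dot D\ge k\varepsilon(d_f-\varepsilon D)$ almost everywhere. By (19) and (22), as long as this mode lasts,

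$$\log\frac{D(t)}{D(0)}\ge2\alpha\Gamma(t)-2\alpha L^{-9}t\ge\frac{\alpha t}2-W_0. \tag{23}$$

Suppose that the mode lasts forever. Then $\ell_f\ge F(\ell_g(0))+D\to\infty$, so $[x_s;f(x_s);g(x_s)]\in K(\ell)$ for large $t$. By (20), $d_g\ge L^{-4}|g(x_s)|$ at all large good times. Since $d_g>0$ always and $\Gamma(t)\to\infty$, (5c) forces $\ell_g\to-\infty$, a contradiction.

Hence $\ell_g$ reaches zero at a finite time $t_1$. Together with (21), this proves (6).

*The mode $\ell_g=0$.* Now $D=\ell_f-f^*$ and $\dot D=-k\varepsilon[d_f-\zeta]_+\le0$. At good times, (22) gives $\dot D\le-2\alpha[D-L^4\zeta]_+$. The good times in $[t_1,t]$ have measure at least $\Gamma(t)-t_1$. By (19),

$$D(t)\le L^4\zeta+D(t_1)\exp\big(2\alpha t_1+2L^{-11}W_0\big)\,e^{-\alpha t},\qquad t\ge t_1. \tag{24}$$

With $\zeta=0$, (21) and (24) give the first part of (7).

All the sets $K(\ell(t))$ lie in the compact set $K(\ell_f(t_1),\ell_g(0))$. By (9), the solution is bounded, and so is $\hat x$. Every limit point of $\hat x$ is feasible and has cost $f^*$, which proves the second part of (7).

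For a safe initial state, $t_1=0$. Let $V\ge1$ be the volume ratio in the statement. Then $W_0\le1+\frac1N\log V$, so $\exp(2L^{-11}W_0)\le2V^{1/N}$. This gives the stated value of $C$. ∎

### B. Proof of Theorem 2

We show that $\tau\ge4\kappa\zeta$ at $t=0$ and on $[0,t^*)$, for some $\kappa>0$ independent of $\zeta$ and of the errors. If $\bar e\le\kappa\zeta$, the last condition in (8) then holds initially and cannot fail at $t^*$. Step 4 gives $t^*=\infty$, and Step 5 gives the theorem.

First we bound $W$. At good times, Lemma 2 and (18) give $W\le2+3\log L$. Across any other period, $W$ decreases by (17). Within a period, it increases by at most $1$, by (13). Hence

$$W\le\bar W:=1+\max\{W_0,\ 2+3\log L\}.$$

The set $A^{-1}(K(\ell)-c)$ therefore has volume at most $\omega_Ne^{N\bar W}$, and it contains $L^{-1}\mathbb B$. If it contains a point $v$, it contains a cone of volume $\|v\|\,\omega_{N-1}L^{1-N}/N$. It follows that

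$$K(\ell)\subset c+RA\mathbb B, \tag{25}$$

where $R$ depends only on $N$ and $W_0$.

Next we find a ball inside $K(\ell)$. In the first mode, (23) gives $D\ge D(0)e^{-W_0}$. In the second mode, $D$ is constant whenever $D\le\zeta$, because $d_f\le D$. Hence

$$D\ge\rho\zeta,\qquad\rho:=\min\{1,\ D(0)e^{-W_0}\}.$$

The fixed set $K_s:=K(f(x_s)+1,\,0)$ contains a ball of some radius $r_s>0$. Put

$$h:=\frac{\rho\zeta}{f(x_s)+1-F(\ell_g(0))}\in(0,1].$$

Consider a point of $(1-h)w^\ell+hK_s$. Since $F(\ell_g)\ge F(\ell_g(0))$, its $f$-coordinate is at most $F(\ell_g)+\rho\zeta\le\ell_f$. Its $g$-coordinate is at most $\ell_g$. By convexity, the point lies in $K(\ell)$.

So $K(\ell)$ contains a ball of radius $hr_s$, and (25) gives $\sigma(A)\ge hr_s/R$. The right side is a fixed positive multiple of $\zeta$, which is the required bound on $\tau$. ∎

### C. Proof of Theorem 3

The function $f_\beta$ is locally Lipschitz and $\beta$-strongly convex, so it has a unique minimizer $x_\beta$ on $\mathcal X$. Theorem 1 gives $\|\hat x(t)-x_\beta\|=O(e^{-\alpha t/2})$. Put $\lambda_\beta:=[\mathbf g(x_\beta)]_+/\beta$ and $y_\beta:=[x_\beta;\lambda_\beta]$. Since $\mathbf g$ is locally Lipschitz, $y(t)$ converges to $y_\beta$ at the same rate. Clearly $y(t)\in\mathcal Y$.

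It remains to show that $\|y_\beta\|_{\mathcal Y^*}\to0$ as $\beta\to0$. Let

$$\mathcal L_\beta(x,\lambda):=\mathcal L(x,\lambda)+\tfrac\beta2\|x\|^2-\tfrac\beta2\|\lambda\|^2.$$

Then $f_\beta(x)=\max_{\lambda\ge0}\mathcal L_\beta(x,\lambda)$, and at $x_\beta$ the maximum is attained by $\lambda_\beta$. The gradient of $\frac1{2\beta}\|[\cdot]_+\|^2$ is $\frac1\beta$-Lipschitz, so for $x\in\mathcal X$,

$$\mathcal L_\beta(x_\beta,\lambda_\beta)\le f_\beta(x)\le\mathcal L_\beta(x,\lambda_\beta)+\tfrac1{2\beta}\|\mathbf g(x)-\mathbf g(x_\beta)\|^2.$$

The last term is $O(\|x-x_\beta\|^2)$ near $x_\beta$. By convexity, $x_\beta$ minimizes $\mathcal L_\beta(\cdot,\lambda_\beta)$. Thus $y_\beta$ is a saddle point of $\mathcal L_\beta$.

Take $y^*=[x^*;\lambda^*]\in\mathcal Y^*$. Adding the inequalities

$$\mathcal L_\beta(x_\beta,\lambda^*)\le\mathcal L_\beta(x^*,\lambda_\beta),\qquad\mathcal L(x^*,\lambda_\beta)\le\mathcal L(x_\beta,\lambda^*)$$

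gives $\|y_\beta\|\le\|y^*\|$. Letting $\beta\to0$ in the saddle inequalities shows that every limit point of this bounded family lies in $\mathcal Y^*$. ∎

## VI. CONCLUSION

For static convex programs, extremum seeking with a fixed periodic dither can be exactly safe and exponentially convergent, under a tuning that depends only on the dimension. The key step is to demodulate the gauge of a sublevel set, which stays uniformly Lipschitz in a frame that the controller learns. The main open issue is efficiency, since our dither period grows faster than exponentially with the dimension. Plant dynamics and moving optima also remain to be treated.

## APPENDIX: AUXILIARY LEMMAS

### A. Proof of Lemma 1

(a) The gauge is the support function of a compact convex set containing the origin. Let $a$ be a point of largest norm in that set. Then $\gamma$ is $\|a\|$-Lipschitz and $\gamma(v)\ge[a^\top v]_+$. Hence

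$$M\ge\tfrac12\|a\|\,\mathbb E|\theta_1|\ge\tfrac12\|a\|\,\mathbb E\,\theta_1^2=\frac{\|a\|}{2N}.$$

In polar coordinates, the volume ratio in (1) equals $\mathbb E\,\gamma^{-N}$. By Jensen's inequality this is at least $M^{-N}$. So $W\ge M-\log M\ge1$.

(b) Let $\phi$ be locally Lipschitz and positively homogeneous of degree two. Its gradient is homogeneous of degree one, so the divergence theorem on $\mathbb B$ gives $\mathbb E\,\nabla\phi=(N+1)\mathbb E[\phi\,\theta]$. Taking $\phi=\gamma^2/2$, and then $\phi(v)=\gamma(v)v_j$ for each $j$, yields

$$\mathbb E[\gamma\nabla\gamma]=\tfrac{N+1}2\,\mathbb E[\gamma^2\theta],\qquad H+MI=(N+1)\,\mathbb E[\gamma\,\theta\theta^\top].$$

These identities give the formula for $\bar G$. The trace of the second gives $\operatorname{tr}H=M$.

(c) For $v\ne0$, the point $c+Ab'+A(I+S')v/\gamma'(v)$ lies on the boundary of $K$. So $\gamma\big(b'+(I+S')v/\gamma'(v)\big)=1$. Multiplying by $\gamma'(v)$ gives the claim. ∎

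### B. Proof of Lemma 2

We first show that $\gamma\ge L^{-3}$ on $\mathbb S$. Suppose instead that $\eta:=\gamma(u)<L^{-3}$ for some $u\in\mathbb S$. Define, almost everywhere,

$$q(v):=\eta-u^\top\nabla\gamma(v),\qquad Q:=\mathbb E\,q.$$

Subadditivity of $\gamma$ gives $q\ge0$, and $q$ is homogeneous of degree zero. By Lemma 1(b) and the hypotheses,

$$Q\ge-\mathbb E[q\,u^\top\theta]=u^\top Hu\ge\frac1N-L^{-3}\ge\frac1{2N}, \tag{26}$$

$$\mathbb E[\gamma q]=\eta M-u^\top\mathbb E[\gamma\nabla\gamma]\le4L^{-3}. \tag{27}$$

Consider a chord $\{z+ru:|r|\le r_z\}$ of $\mathbb B$, with $z\perp u$. On it, the function $\phi(r):=\gamma(z+ru)+\eta(1-r)$ is nonnegative and nonincreasing. For almost every $z$, we have $\phi'=-q$ almost everywhere. Writing $\phi_\pm:=\phi(\pm r_z)$, we get

$$\Big(\int q\,dr\Big)^2=(\phi_--\phi_+)^2\le\phi_-^2-\phi_+^2=2\int\phi\,q\,dr\le2\int(\gamma+2\eta)\,q\,dr.$$

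Integrate over $z$. The Cauchy–Schwarz inequality and homogeneity give

$$(\omega_NQ)^2\le2\omega_{N-1}\int_{\mathbb B}(\gamma+2\eta)\,q\le2\omega_{N-1}\omega_N\big(\mathbb E[\gamma q]+2\eta Q\big).$$

The ball contains the double cone over its equatorial disk, so $2\omega_{N-1}\le N\omega_N$. With (27), this gives $Q^2\le NL^{-3}(4+2Q)$. Dividing by $Q^2$ and using (26),

$$1\le NL^{-3}(16N^2+4N)\le\frac{20}{343},$$

a contradiction.

Now let $w\in K$ and $v:=A^{-1}(w-c)$. Then $\gamma(v)\le1$, so $\|v\|\le L^3$. This is the first claim. By Lemma 1(a), $\gamma(-v)\le6NL^3\le L^4-1$, which is the second. ∎

### C. Proof of Lemma 3

Take a maximal $(\varepsilon/2)$-separated set $\theta^1,\dots,\theta^J$ in $\mathbb S$. A volume comparison gives $J\le(5/\varepsilon)^N$. The Voronoi cell of $\theta^i$ lies within distance $\varepsilon/2$ of $\theta^i$. Let $a_i$ be its normalized area, and set $T:=4\pi J/\varepsilon$.

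Let $\mu$ visit the points cyclically. It rests at $\theta^i$ for time $(1-\varepsilon/4)a_iT$, and then moves to the next point along a shortest arc, at constant speed, in time $\pi$. This curve is $1$-Lipschitz and $T$-periodic.

For a $1$-Lipschitz function $\phi$, the sum $\sum_ia_i\phi(\theta^i)$ is within $\varepsilon/2$ of $\mathbb E\,\phi$. Travel occupies a fraction $\varepsilon/4$ of the period, and $|\phi-\mathbb E\,\phi|\le2$ everywhere. The total error is therefore at most $\varepsilon$. ∎
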